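\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Boundary nodal domains on a cylinder with wells]{Many boundary nodal domains for Steklov eigenfunctions on a long cylinder with wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Enciso, Pistoia and Provenzano: for $n\geq 3$ and any $K,N\in\mathbb N$, there is a smooth bounded domain in $\mathbb R^n$, homeomorphic to a ball, whose first $N$ positive Steklov eigenvalues are simple and whose corresponding eigenfunctions have at least $K$ nodal domains on the boundary. Our domain is a long solid cylinder with $K$ wells drilled along it. Simplicity and the nodal count both follow from one estimate, which says that these eigenfunctions are uniformly close to cosines of the height.
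\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The Steklov problem on a smooth bounded domain $\Omega\subset\mathbb R^n$ is
\begin{equation}\label{Steklov}
\begin{cases}
\Delta u=0 & \text{in }\Omega,\\
\partial_\nu u=\sigma u & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal. We list its eigenvalues, with multiplicity, as
$$
0=\sigma_0(\Omega)<\sigma_1(\Omega)\leq\sigma_2(\Omega)\leq\cdots\nearrow+\infty .
$$
The eigenfunctions $u_k$ are smooth on $\overline\Omega$. Their traces $\phi_k=u_k|_{\partial\Omega}$ are the eigenfunctions of the Dirichlet-to-Neumann map, and the {\it nodal domains} of $\phi_k$ are the connected components of $\{x\in\partial\Omega:\phi_k(x)\neq0\}$.

Inside $\Omega$, Courant's theorem allows $u_k$ at most $k+1$ nodal domains \cite{HS,KS}. The surveys \cite[Open problem 9]{GP} and \cite[Open question 10.14]{CGGS} ask whether a bound of this kind holds for $\phi_k$ when $n\geq3$. Enciso, Pistoia and Provenzano showed that it does not, first for Riemannian metrics on any given compact manifold with boundary \cite{EPP1}, and then for Euclidean domains \cite{EPP2}.

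The Euclidean example of \cite{EPP2} starts from a symmetric cluster of barely overlapping balls, the central one containing cavities. Courant's theorem and the symmetry force a change of sign on each cavity. The domain is then smoothed, perturbed to split multiple eigenvalues, and made into a topological ball by excising thin tubes. Along the way the proof invokes three spectral convergence theorems and a generic simplicity theorem.

The purpose of this note is to prove the same result, \cite[Theorem 1.1]{EPP2}, without any of these tools. We need only the min-max principle and the local Schauder estimate.

\begin{theorem}[Enciso, Pistoia and Provenzano]\label{mainT}
Let $n\geq3$ and let $K,N$ be positive integers. There is a smooth bounded domain $\Omega\subset\mathbb R^n$, homeomorphic to a ball, such that $\sigma_1(\Omega),\dots,\sigma_N(\Omega)$ are simple and each of $\phi_1,\dots,\phi_N$ has at least $K$ nodal domains.
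\end{theorem}

{\bf Sketch of the construction.} Take a solid vertical cylinder of height about $L$ and drill $K$ wells from the top, stopping just short of the bottom (Figure \ref{fig}). The result is still a topological ball, and since $n\geq3$ its horizontal sections are connected. For large $L$ the first eigenfunctions have small gradient, so they are almost constant on each section. The divergence theorem then shows that each of them is close to a multiple of $\cos(\kappa t/L)$, where $t$ is the height. In particular none of them vanishes near the bottom, which gives simplicity. Moreover, each is positive on a low section and negative on a higher one. A path on the boundary from one well to another has to climb through this higher section, so every well contains a nodal domain of its own.

Several of the ideas come from earlier work. That a connected nodal hypersurface may cut the boundary into many pieces is illustrated in \cite[Figure 6]{GP}. The closest argument to ours is the Riemannian one in \cite{EPP1}. There such a hypersurface is the small cross-section of a product region, on which the eigenfunctions approach those of a sloshing problem, with a cosine profile; the rest of the manifold is made negligible by shrinking the metric. Our observation is that this can be arranged in $\mathbb R^n$, by closing a long product region with two fixed caps. Trapping a nodal domain in each cavity behind a ring of the opposite sign is also the way the count ends in \cite{EPP2}. Finally, one-dimensional limits on thin domains are well known: see \cite{BHM,HM} for the Steklov problem, and \cite{FK} for nodal sets of Dirichlet eigenfunctions in thin tubes. We use no result from these papers.

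Section \ref{sec:proof} contains the proof, followed in Subsection \ref{sub:count} by a sharper count that Theorem \ref{mainT} does not require. The two textbook facts we use are stated in Appendix \ref{app}.

\section{Proof of Theorem \ref{mainT}}\label{sec:proof}

{\bf Step 1. A cylinder with wells.} Write $x=(y,t)\in\mathbb R^{n-1}\times\mathbb R$. Fix an open ball $D_0\subset\mathbb R^{n-1}$ and open balls $D_1,\dots,D_K$ whose closures are pairwise disjoint and contained in $D_0$. Since $n-1\geq2$, the set
$$
\omega:=D_0\setminus\bigcup_{i=1}^K\overline{D_i}
$$
is connected. For $L\geq2$ let
$$
P_L:=\big(D_0\times(-2,L+1)\big)\setminus\bigcup_{i=1}^K\big(\overline{D_i}\times[-1,L+1)\big).
$$
This set is homeomorphic to a ball. Indeed, tapering the wells towards their floors turns it into a region $\{y\in D_0,\ -2<t<h(y)\}$ with $h\geq-1$ continuous on $\overline{D_0}$. The edges of $P_L$ are disjoint round $(n-2)$-spheres at the heights $-2$, $-1$ and $L+1$, and near each of them $P_L$ is a solid of revolution with a corner in its profile. Replace these corners by small smooth arcs, the same for all $L$. We obtain a smooth bounded domain $\Omega_L$, homeomorphic to a ball, with the following properties.
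\begin{itemize}
\item[(a)] $\Omega_L$ is the union of $\omega\times[0,L]$ and of two connected caps, lying in $\{t<0\}$ and $\{t>L\}$, which up to translation do not depend on $L$.
\item[(b)] $\partial\Omega_L\cap\{t<L\}$ has $K+1$ connected components $S_0,\dots,S_K$, namely the outer surface and the $K$ wells, and $S_i\supset\partial D_i\times[0,L)$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[fill=gray!25,rounded corners=3pt]
(0,-1.4)--(9.5,-1.4)--(9.5,-0.85)--(0.6,-0.85)--(0.6,-0.3)--(9.5,-0.3)--(9.5,0.3)--(0.6,0.3)--(0.6,0.85)--(9.5,0.85)--(9.5,1.4)--(0,1.4)--cycle;
\draw[dashed] (1.2,1.6)--(1.2,-1.6) node[below]{$t=0$};
\draw[dashed] (6.3,1.6)--(6.3,-1.6) node[below]{$t=t_*$};
\draw[dashed] (8.9,1.6)--(8.9,-1.6) node[below]{$t=L$};
\node at (1.2,1.9) {$u>0$};
\node at (6.3,1.9) {$u<0$};
\draw[fill=gray!25] (12,0) circle (1.4);
\draw[fill=white] (12,0.575) circle (0.275);
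\draw[fill=white] (12,-0.575) circle (0.275);
\node at (12,-1.95) {$\omega$};
\end{tikzpicture}
\caption{The case $n=3$, $K=2$: a lengthwise cut through $\Omega_L$, drawn on its side, and the cross-section $\omega$.}
\label{fig}
\end{figure}

In what follows $L$ is large, and $C$ and the constants in $O(\cdot)$ depend only on $N$ and on the fixed domain $\Omega_2$. We set
$$
\epsilon:=L^{-1/(n+2)},\qquad \tau(y,t):=\min\{\max\{t/L,0\},1\}.
$$
Thus $\tau$ is the rescaled height, equal to $0$ on the lower cap and to $1$ on the upper one.

\medskip
{\bf Step 2. The first $N$ eigenfunctions have small gradient.} Let $1\leq k\leq N$. If $g$ is in the span of $1,\cos\pi s,\dots,\cos k\pi s$, then
$$
\int_{\Omega_L}|\nabla(g\circ\tau)|^2=\frac{|\omega|}{L}\int_0^1(g')^2\leq\frac{|\omega|k^2\pi^2}{L}\int_0^1g^2,
\qquad
\int_{\partial\Omega_L}(g\circ\tau)^2\geq L|\partial\omega|\int_0^1g^2 .
$$
By the min-max principle \eqref{minmax} we can therefore write
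\begin{equation}\label{kappa}
\sigma:=\sigma_k(\Omega_L)=\frac{|\omega|}{|\partial\omega|}\,\frac{\kappa^2}{L^2}\qquad\text{with }0<\kappa\leq k\pi .
\end{equation}
Let $u$ be {\it any} eigenfunction for $\sigma$, normalised by $\max_{\overline\Omega_L}|u|=1$. Then
$$
\int_{\Omega_L}|\nabla u|^2=\sigma\int_{\partial\Omega_L}u^2\leq\sigma|\partial\Omega_L|\leq\frac CL .
$$

By (a), the part of $\Omega_L$ in any unit ball is a translate of the part of $\Omega_2$ in some unit ball. This has two consequences for large $L$. First, the Schauder estimate (Theorem \ref{thm:schauder} with $G=\Omega_2$) gives $|\nabla^2u|\leq C$ on $\overline\Omega_L$. Second, every $x\in\overline\Omega_L$ lies in the closure of a ball $B\subset\Omega_L$ of radius $\epsilon$. Comparing $|\nabla u(x)|$ with the mean of $|\nabla u|$ over $B$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{grad}
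|\nabla u(x)|\leq C\epsilon+|B|^{-1/2}\|\nabla u\|_{L^2(B)}\leq C\epsilon+C\epsilon^{-n/2}L^{-1/2}\leq C\epsilon .
\end{equation}

\medskip
{\bf Step 3. They are close to cosines.} For $s\in[0,1]$ define
$$
f(s):=\frac1{|\omega|}\int_\omega u(y,Ls)\,dy,\qquad F(s):=\int_0^sf .
$$
Each level set of $\tau$ in $\overline\Omega_L$ is a copy of $\overline\omega$ or the closure of a cap, so any two of its points are joined within it by a path of length at most $C$. Hence \eqref{grad} yields
\begin{equation}\label{slices}
u=f\circ\tau+O(\epsilon)\qquad\text{on }\overline\Omega_L .
\end{equation}
Apply the divergence theorem to $\nabla u$ on $\Omega_L\cap\{t<Ls\}$. The lower cap contributes $O(1)=O(L\epsilon)$ to the boundary integral of $u$, so \eqref{Steklov} and \eqref{slices} give
$$
\frac{|\omega|}{L}f'(s)=\int_\omega\partial_tu(y,Ls)\,dy=-\sigma\int_{\partial\Omega_L\cap\{t<Ls\}}u=-\sigma L|\partial\omega|\big(F(s)+O(\epsilon)\big).
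$$
By \eqref{kappa}, this says that $e:=F''+\kappa^2F$ is $O(\epsilon)$. Since $F(0)=0$, variation of constants gives
$$
f(s)=F'(s)=f(0)\cos\kappa s+\int_0^s\cos\big(\kappa(s-r)\big)e(r)\,dr=f(0)\cos\kappa s+O(\epsilon).
$$
Together with \eqref{slices} and $\max|u|=1$, this forces $|f(0)|=1+O(\epsilon)$. After replacing $u$ by $-u$ if necessary, we conclude that
\begin{equation}\label{cos}
|u-\cos\kappa\tau|\leq C\epsilon\qquad\text{on }\overline\Omega_L .
\end{equation}
Finally, $\int_{\partial\Omega_L}u=0$ because $\sigma>0$. Integrating \eqref{cos} over $\partial\Omega_L$ and dividing by $L|\partial\omega|$, we find
\begin{equation}\label{sinc}
\Big|\frac{\sin\kappa}{\kappa}\Big|=\Big|\int_0^1\cos\kappa s\,ds\Big|\leq C\epsilon .
\end{equation}

\medskip
{\bf Step 4. Simplicity and the nodal count.} Fix $L$ so large that the right-hand sides of \eqref{cos} and \eqref{sinc} are less than $1/3$. Then $u>0$ on $\overline\omega\times\{0\}$. As $u$ was arbitrary up to a constant factor, no nonzero eigenfunction for $\sigma$ vanishes at a point of this section. An eigenspace of dimension at least two would contain one that does, so $\sigma$ is simple.

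Since $\frac{\sin s}{s}>\frac13$ for $0<s\leq\frac{2\pi}3$, estimate \eqref{sinc} gives $\kappa>\frac{2\pi}3$. Thus $t_*:=\frac{2\pi L}{3\kappa}$ lies in $(0,L)$, and by \eqref{cos}
$$
u<-\tfrac12+\tfrac13<0\qquad\text{on }\overline\omega\times\{t_*\}.
$$
For $i=0,\dots,K$, consider the nodal domain of $u|_{\partial\Omega_L}$ that contains $\partial D_i\times\{0\}$. It is connected and $u>0$ on it, so it does not meet $\{t=t_*\}$. It therefore lies in $\{t<t_*\}$, and by (b) in $S_i$. These $K+1$ nodal domains are consequently distinct. As $k\in\{1,\dots,N\}$ was arbitrary, $\Omega=\Omega_L$ has all the required properties. \qed

\subsection{Remark: the count for $\phi_k$}\label{sub:count}
The same estimates show that, for large $L$ and $1\leq k\leq N$, the function $\phi_k$ has at least $(K+1)k+1$ nodal domains.

Write $\kappa_k$ for the number $\kappa$ in \eqref{kappa}. By \eqref{kappa} and \eqref{sinc}, $\kappa_k=m_k\pi+O(\epsilon)$ for an integer $1\leq m_k\leq k$. As in \cite{BHM}, orthogonality identifies $m_k$: if $m_j=m_k$ with $j\neq k$, then \eqref{cos} would give
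$$
0=\int_{\partial\Omega_L}u_ju_k=L|\partial\omega|\big(\tfrac12+O(\epsilon)\big),
$$
which is impossible for large $L$. Hence $m_k=k$ by induction, and
$$
\sigma_k(\Omega_L)=\frac{|\omega|}{|\partial\omega|}\,\frac{k^2\pi^2}{L^2}\big(1+O(\epsilon)\big),\qquad u_k=\cos k\pi\tau+O(\epsilon).
$$
In particular $u_k$ has sign $(-1)^j$ on the section $t=jL/k$, for $j=0,\dots,k$. By the argument of Step 4, the spheres $\partial D_i\times\{jL/k\}$ with $0\leq i\leq K$ and $0\leq j<k$ lie in distinct nodal domains of $\phi_k$, all contained in $\{t<L\}$. At least one more nodal domain meets $\{t=L\}$.

\appendix

\section{Known results used in the proof}\label{app}

The first is the min-max characterisation of the Steklov eigenvalues of a smooth bounded domain (see, e.g., \cite{CGGS}):
\begin{equation}\label{minmax}
\sigma_k(\Omega)=\min_V\ \max_{0\neq v\in V}\frac{\int_\Omega|\nabla v|^2}{\int_{\partial\Omega}v^2},
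\end{equation}
where $V$ ranges over the $(k+1)$-dimensional subspaces of $H^1(\Omega)$ on which the trace is injective.

The second is the local Schauder estimate for the Robin condition on a fixed domain. Here $B(x,1)\subset\mathbb R^n$ is the unit ball centred at $x$.

\begin{theorem}\label{thm:schauder}
For every smooth bounded domain $G\subset\mathbb R^n$ there is a constant $C_G$ with the following property. Let $x\in\overline G$ and $0\leq\sigma\leq1$, and let $v\in C^\infty(\overline G\cap B(x,1))$ satisfy $\Delta v=0$ in $G\cap B(x,1)$ and $\partial_\nu v=\sigma v$ on $\partial G\cap B(x,1)$. Then
$$
|\nabla^2v(x)|\leq C_G\sup_{G\cap B(x,1)}|v| .
$$
\end{theorem}

Near $\partial G$ this is \cite[Lemma 6.29]{GT}, applied in finitely many small charts that flatten the boundary; that estimate imposes no sign condition on the Robin coefficient. Away from $\partial G$ it is the interior derivative estimate for harmonic functions \cite[Theorem 2.10]{GT}.

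\end{document}
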